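\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb R}
\def\N{\mathbb N}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal decay for KP type equations]{The optimal spatial decay at two times for KP type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fastest spatial decay that a non zero $L^2$ solution of an equation of Kadomtsev--Petviashvili (KP) type, in particular of KP-I or KP-II, can have at two different times. The threshold is $|x|^{-5/2}$ in the direction of propagation, where one side suffices at each time, and $|y|^{-5}$ in the transverse direction. Both rates are attained. The proofs rest on the low frequency form of the anti $x$-derivative of the fundamental solution.
\end{abstract}
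\maketitle

\section{Introduction}

Long waves which travel mainly along the $x$ axis and vary slowly with the transverse variable $y$ are described by equations of KP type \cite{KP},
\begin{equation}\label{kp}
(u_t+uu_x-Lu_x)_x+u_{yy}=0,\qquad (x,y)\in\R^2 .
\end{equation}
Here $u$ is real and $L$ is the Fourier multiplier in $x$ with a real, even, measurable symbol $c(\xi)$. The choice $c(\xi)=\xi^2$ gives KP-II, and $c(\xi)=-\xi^2$ gives KP-I. (The form of KP-I with $+u_{xxx}$ and $-u_{yy}$ is satisfied by $-u(t,-x,y)$, so that left and right are exchanged.) The symbols $\pm|\xi|$ give the KP versions of the Benjamin--Ono equation. Unless otherwise stated, we assume that
\begin{equation}\label{H}
|c(\xi)|\leq C|\xi|^{\alpha}\quad\text{for }|\xi|\leq 1,\qquad\text{with }\alpha>3/4 .
\end{equation}
Let $S(t)$ be the unitary group with symbol $e^{it\omega}$, where $\omega=\xi c(\xi)-\eta^2/\xi$. By a solution on $[0,T]$ we mean a real $u\in C([0,T];L^2(\R^2))$ which satisfies the Duhamel formula
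\begin{equation}\label{duh}
\widehat u(t)=e^{it\omega}\,\widehat u(0)-i\xi\int_0^te^{i(t-s)\omega}\,\widehat F(s)\,ds
\end{equation}
with $F=u^2/2$, for every $t$ and almost every $(\xi,\eta)$. For KP-II, every $L^2$ datum gives a global solution with constant $L^2$ norm \cite{B}.

The singularity of $\omega$ at $\xi=0$ acts instantaneously. Molinet, Saut and Tzvetkov \cite{MST} integrated out the transverse frequency and found that the fundamental solution is the $x$-derivative of a function of $t$ and $x+y^2/4t$ which vanishes at infinity. They deduced that solutions with integrable, sufficiently regular data have zero mass in $x$ at every positive time; see \cite{AV,FS} for the integrable case. The initial mass is carried away by an algebraic tail, which is visible in the computations of \cite{KSM}. For the linear flow this tail can be avoided: if $\widehat\varphi\in C_0^\infty(\{\xi\neq0\})$ and $c$ is smooth there, then $S(t)\varphi$ stays in the Schwartz class. One is led to the following question.
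\begin{quote}
\emph{How fast can a non zero solution of the nonlinear equation \eqref{kp} decay in space at two different times?}
\end{quote}

This is the unique continuation problem at two times. For the KdV equation the critical decay is of the form $e^{-ax^{3/2}}$ \cite{EKPV,ILP}, and there is a similar uniqueness theorem for the Zakharov--Kuznetsov equation \cite{CFL}. For the Benjamin--Ono equation a polynomial weight forces the solution to vanish, but at the critical weight three times are needed \cite{I,FP,FLP}; see \cite{R} for fractional dispersion. Much less is known for \eqref{kp}. Panthee \cite{Pan} proved that a smooth solution of KP-II which is compactly supported during a time interval is zero. Isaza and Mej\'{\i}a \cite{IM} reached the same conclusion from compact support at two times. Pazarci \cite[Appendix B]{Paz} recently observed, by a computation of moments, that no non zero solution remains rapidly decreasing as time varies. As far as we know, the literature contains no two-time result for KP-I, and does not identify the critical decay for either equation.

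We answer the question for both equations, and for the whole class \eqref{kp} under mild conditions on $c$. An $L^2$ solution is zero as soon as, uniformly in $y$,
\begin{equation}\label{ox}
u(0)=o(|x|^{-5/2})\ \text{ as }x\to+\infty,\qquad u(T)=o(|x|^{-5/2})\ \text{ as }x\to-\infty .
\end{equation}
It is also zero as soon as, uniformly in $x$,
\begin{equation}\label{oy}
u(0)=o(|y|^{-5}),\qquad u(T)=o(|y|^{-5})\qquad\text{as }|y|\to\infty .
\end{equation}
The corresponding weights in $L^2$ are $|x|^{7/4}$ and $|y|^{7/2}$. On the other hand, there are non zero solutions such that
\begin{equation}\label{O}
|u(t,x,y)|\leq C(1+|x|+y^2)^{-5/2},\qquad 0\leq t\leq T .
\end{equation}
Thus $o$ cannot be replaced by $O$ in \eqref{ox} or \eqref{oy}.

The central idea is taken from \cite{MST}: one works with the anti $x$-derivative of the fundamental solution, and asks only integrability of the nonlinear term. At distances $x\sim R$, $y\sim\sqrt R$, with $R$ large, the operator $L$ is negligible and the flux $F$ acts as a point source. For $L=0$ the anti-derivative is explicit,
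\begin{equation}\label{A}
A(t,x,y)=-\frac1\pi\,(-4tx-y^2)_+^{-1/2},\qquad t>0,
\end{equation}
with the value zero where $4tx+y^2\geq0$. This is the classical retarded solution of the wave equation, in characteristic coordinates. We use it twice. Superposing $A$ in time gives test functions which turn \eqref{ox} into a zero-mass constraint on the \emph{flux}, and $u^2/2$ cannot satisfy such a constraint. Next, $A$ depends on $t$ and $x$ only through $tx$. We can therefore exchange $x$-derivatives for time derivatives, and this leads to \eqref{O}.

The positivity of a quadratic term has been used to limit decay in several of the papers quoted above, in \cite{HMPZ} for the Camassa--Holm equation, and in \cite{dBS,G} for KP solitary waves. The exchange of derivatives is the usual use of a Lorentz boost. The last step of our construction follows the convolution argument of Bona and Li \cite{BL}.

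Section~2 contains the uniqueness results and Section~3 the construction of solutions with the critical decay. Other dispersions and nonlinearities, the KP-BBM equation and three space dimensions are discussed in Section~4.

We write $\widehat f(\xi,\eta)=\int e^{-i(x\xi+y\eta)}f\,dxdy$, $\langle f,g\rangle=\int f\bar g$ and $x_\pm=\max(\pm x,0)$. We factor $S(t)=W(t)S_0(t)$, where $W(t)$ and $S_0(t)$ have the symbols $e^{it\xi c(\xi)}$ and $e^{-it\eta^2/\xi}$. The constant $C$ may change from line to line.

\section{Decay at two different times}

\subsection{The linear case}
We first consider the equation
\begin{equation}\label{lin}
(u_t-Lu_x+F_x)_x+u_{yy}=0
\end{equation}
with a given flux $F\in L^1([0,T]\times\R^2)$, in the form \eqref{duh}. We set
$$
P(t)=\int_{\R^2}F(t,x,y)\,dxdy .
$$
For $1\leq p\leq\infty$, let $r_p=\frac52-\frac3{2p}$ and
$$
\ell^p_\pm(f)=\lim_{X\to\infty}\big\||x|^{r_p}f\big\|_{L^p(\pm x>X)},\qquad
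\ell^p_\perp(f)=\lim_{X\to\infty}\big\||y|^{2r_p}f\big\|_{L^p(|y|>X)} .
$$
When $p<\infty$, each limit is zero as soon as the norm is finite for some $X$. When $p=\infty$, the vanishing of these limits is the decay in \eqref{ox} and \eqref{oy}.

\begin{theo}\label{T1}
Assume \eqref{H}. Let $u(0),u(T)\in L^2(\R^2)$ be related by \eqref{duh}, with $F\in L^1([0,T]\times\R^2)$. Suppose that, for some $p,q\in[1,\infty]$, either
\begin{equation}\label{hx}
\ell^p_+(u(0))=\ell^q_-(u(T))=0
\end{equation}
or
\begin{equation}\label{hy}
\ell^p_\perp(u(0))=\ell^q_\perp(u(T))=0 .
\end{equation}
Then $P(t)=0$ for almost every $t\in[0,T]$.

Moreover, fix $k_0\in C_0^\infty(0,1)$ with $k_0\geq0$ and $\int k_0=1$. There is a constant $C_0$, depending only on $k_0$, such that, whether or not \eqref{hx} or \eqref{hy} holds,
\begin{equation}\label{quant}
\Big|\int_0^Tk_0(t/T)P(t)\,dt\Big|\leq C_0\sqrt T\,\big(\ell^\infty_+(u(0))+\ell^\infty_-(u(T))\big).
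\end{equation}
\end{theo}

\begin{rem}
No decay is assumed at the intermediate times. In \eqref{hx} nothing beyond $L^2$ is required on the left at time $0$, on the right at time $T$, or in the $y$ direction.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{T1}]
We begin with the computation of \cite{MST} in the case $L=0$. A damping factor makes all the integrals absolutely convergent.

\begin{lem}\label{LA}
For $t,\delta>0$, the function $A_\delta(t)=e^{\delta x}A(t,x,y)$ is integrable on $\R^2$, is supported in $\{x\leq0\}$, and
\begin{equation}\label{Ahat}
\widehat{A_\delta}(t,\xi,\eta)=-\mu^{-1}e^{-t\eta^2/\mu},\qquad \mu=\delta-i\xi .
\end{equation}
If $f,f_x\in L^2$, then $\|A_\delta(t)\star f_x\|_{L^2}\leq\|f\|_{L^2}$, and $A_\delta(t)\star f_x\to S_0(t)f$ in $L^2$ as $\delta\to0$.
\end{lem}

\begin{proof}
Substituting $x=-z-y^2/4t$, we get
$$
\widehat{A_\delta}=-\frac1{2\pi\sqrt t}\int_0^\infty z^{-1/2}e^{-\mu z}\,dz\int_\R e^{-\mu y^2/4t-iy\eta}\,dy
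=-\frac1{2\pi\sqrt t}\sqrt{\frac\pi\mu}\sqrt{\frac{4\pi t}\mu}\;e^{-t\eta^2/\mu},
$$
which is \eqref{Ahat}. The multiplier $i\xi\widehat{A_\delta}$ has modulus at most one, and it tends to $e^{-it\eta^2/\xi}$ for $\xi\neq0$.
\end{proof}

We say that $\zeta(t)=S_0(t)g$ is a \emph{test wave} if $(1+\xi^2)\widehat g\in L^2$ and $\xi\widehat g\in L^1$. For $R\geq1$ we then set
$$
\zeta_R(t,x,y)=R\,\zeta\big(t,x/R,y/\sqrt R\big).
$$
Since $\eta^2/\xi$ is invariant under this dilation, $\zeta_R(t)=S_0(t)\zeta_R(0)$.

\begin{lem}\label{LB}
For every test wave,
\begin{equation}\label{dual}
\lim_{R\to\infty}\Big(\langle u(T),\zeta_R(T)\rangle-\langle u(0),\zeta_R(0)\rangle\Big)=\int_0^TP(t)\,\overline{\zeta_x(t,0,0)}\,dt .
\end{equation}
\end{lem}

\begin{proof}
Let $Z_R(t)=S(t)\zeta_R(0)=W(t)\zeta_R(t)$. We multiply \eqref{duh} at $t=T$ by the conjugate of $\widehat{Z_R}(T)$ and integrate. As $F\in L^1$ and $\xi\widehat{Z_R}\in L^1$, the theorems of Plancherel and Fubini give
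\begin{equation}\label{exact}
\langle u(T),Z_R(T)\rangle-\langle u(0),\zeta_R(0)\rangle=\int_0^T\!\!\int_{\R^2}F\;\overline{\partial_xZ_R}\;dxdydt .
\end{equation}
After rescaling the frequencies,
$$
\partial_xZ_R(t,x,y)=\frac1{(2\pi)^2}\int_{\R^2}e^{it(\xi/R)c(\xi/R)}\,e^{i(x\xi/R+y\eta/\sqrt R)}\;i\xi\,\widehat\zeta(t,\xi,\eta)\,d\xi d\eta .
$$
This is bounded by $\|\xi\widehat g\|_{L^1}$ and tends pointwise to $\zeta_x(t,0,0)$. By dominated convergence, the right side of \eqref{exact} tends to that of \eqref{dual}.

Now let $\gamma=\min(1+\alpha,2)$, so that $\gamma>7/4$. By \eqref{H}, we have $|e^{iT\xi c(\xi)}-1|\leq C|\xi|^\gamma$ for all real $\xi$. Hence
\begin{equation}\label{comp}
\|Z_R(T)-\zeta_R(T)\|_{L^2}\leq CR^{\frac74-\gamma}\big\||\xi|^\gamma\widehat g\big\|_{L^2}\longrightarrow0 ,
\end{equation}
and we may replace $Z_R(T)$ by $\zeta_R(T)$ in the limit.
\end{proof}

It remains to choose test waves for which the left side of \eqref{dual} is controlled by the decay of $u$.

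\medskip
{\bf Case 1.} \emph{Decay in $x$.} We use the following superposition of the functions $A$.

\begin{lem}\label{LC}
For every real $k\in C_0^\infty(0,T)$ there is a test wave such that $\zeta_x(t,0,0)=k(t)$,
\begin{equation}\label{supp}
\zeta(0,x,y)=0\ \text{ for }x\leq0,\qquad \zeta(T,x,y)=0\ \text{ for }x\geq0,
\end{equation}
and, for $t\in\{0,T\}$ and every $N$,
\begin{equation}\label{bx}
|\zeta(t,x,y)|\leq C_N|x|^{7/4}(1+|x|+|y|)^{-N}.
\end{equation}
\end{lem}

\begin{proof}
Take $\phi\in C_0^\infty(\R\setminus\{0\})$ with $\int\phi=2\pi$. Let $\widetilde k(\lambda)=\int k(s)e^{is\lambda}ds$, and define
\begin{equation}\label{zeta}
\widehat\zeta(t,\xi,\eta)=-i\,\phi(\eta)\,\frac{\eta^2}{\xi^3}\;\widetilde k\Big(\frac{\eta^2}\xi\Big)\,e^{-it\eta^2/\xi}.
\end{equation}
The function $\widetilde k$ is in the Schwartz class, and $|\eta|$ is bounded above and below on the support of $\phi$. Therefore $\widehat\zeta(t)$ extends smoothly by zero across $\xi=0$, and each of its derivatives in $(\xi,\eta)$ is $O((1+|\xi|)^{-3})$, with compact support in $\eta$. In particular $\zeta$ is a test wave. The change of variable $\lambda=\eta^2/\xi$, at fixed $\eta$, gives
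$$
\zeta_x(t,0,0)=\frac1{(2\pi)^2}\int_\R\phi(\eta)\,d\eta\int_\R\widetilde k(\lambda)e^{-it\lambda}\,d\lambda=k(t).
$$

To prove \eqref{supp}, let $\psi(y)$ be the Schwartz function with $\widehat\psi=\phi/\eta^2$, and set
$$
\zeta^\delta=-\int_0^Tk''(s)\,\big(A_\delta(T-s)\star_y\psi\big)\,ds .
$$
This function is supported in $\{x\leq0\}$. By \eqref{Ahat} and two integrations by parts,
$$
\widehat{\zeta^\delta}=\phi(\eta)\,\frac{\eta^2}{\mu^3}\int_0^Tk(s)\,e^{-(T-s)\eta^2/\mu}\,ds .
$$
The last integral is bounded, since ${\rm Re}\,(1/\mu)>0$. Three more integrations by parts show that it is also $O(|\mu|^3)$. Thus $|\widehat{\zeta^\delta}|\leq C|\phi(\eta)|(1+|\xi|)^{-3}$ uniformly in $\delta$, and $\widehat{\zeta^\delta}\to\widehat\zeta(T)$ for $\xi\neq0$ as $\delta\to0$. So $\zeta^\delta\to\zeta(T)$ uniformly, which proves the second part of \eqref{supp}. If $\zeta^\flat$ is built from $k(T-\cdot)$ in place of $k$, then \eqref{zeta} shows that $\zeta(0,x,y)=-\zeta^\flat(T,-x,y)$. This gives the first part.

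For $|x|\geq1$, the bound \eqref{bx} follows from the integrability of the derivatives of $\widehat\zeta$. For $|x|\leq1$, we note that $\zeta$ is $C^1$ in $x$, so that $\zeta$ and $\zeta_x$ vanish on $x=0$ for $t\in\{0,T\}$. Hence, for $j\in\N$,
$$
y^j\zeta(t,x,y)=\frac1{(2\pi)^2}\int_{\R^2}\big(e^{ix\xi}-1-ix\xi\big)\,e^{iy\eta}\,(i\partial_\eta)^j\widehat\zeta\;d\xi d\eta .
$$
We conclude with the inequality $|e^{ix\xi}-1-ix\xi|\leq C|x\xi|^{7/4}$.
\end{proof}

Let $\zeta$ be given by Lemma~\ref{LC}, let $t\in\{0,T\}$, and let $p'$ be the exponent conjugate to $p$. By \eqref{bx},
$$
\|\zeta_R(t)\|_{L^2(|x|\leq X)}\leq C_XR^{-1/2}.
$$
Since $r_p-\frac74<\frac1{p'}$, we also have $|x|^{-r_p}\zeta(t)\in L^{p'}(\R^2)$. The value of $r_p$ is such that
$$
\big\||x|^{-r_p}\zeta_R(t)\big\|_{L^{p'}}=R^{1-r_p+\frac3{2p'}}\big\||x|^{-r_p}\zeta(t)\big\|_{L^{p'}}=\big\||x|^{-r_p}\zeta(t)\big\|_{L^{p'}} .
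$$
We split the two scalar products in \eqref{dual} at $|x|=X$. We apply the Cauchy--Schwarz inequality on $|x|\leq X$ and H\"older's inequality on $|x|>X$, and we let first $R$ and then $X$ tend to infinity. In view of \eqref{supp}, this yields
\begin{equation}\label{main}
\Big|\int_0^TPk\,dt\Big|\leq\big\||x|^{-r_p}\zeta(0)\big\|_{L^{p'}}\,\ell^p_+(u(0))+\big\||x|^{-r_q}\zeta(T)\big\|_{L^{q'}}\,\ell^q_-(u(T)).
\end{equation}
Under \eqref{hx} the right side is zero for every $k$, and so $P=0$.

To obtain \eqref{quant}, let $\zeta^0$ be the test wave associated with $k_0$ on the interval $(0,1)$. Then $\zeta^0(t/T,x,y/\sqrt T)$ has the properties listed in Lemma~\ref{LC} for $k=k_0(\cdot/T)$. With this choice and $p=q=\infty$, the two norms in \eqref{main} are constant multiples of $\sqrt T$.

\medskip
{\bf Case 2.} \emph{Decay in $y$.} Fix $b\in C_0^\infty(0,\infty)$ with $\int i\xi b(\xi)\,d\xi=(2\pi)^2$. Let $a\in C_0^\infty(0,\infty)$ be a complex valued function such that
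\begin{equation}\label{mom}
\int_0^\infty\lambda^ja(\lambda)e^{-it\lambda}\,d\lambda=0,\qquad j=0,1,2,\quad t=0,T .
\end{equation}
We define a test wave by
$$
\widehat\zeta(t,\xi,\eta)=b(\xi)\,\frac{|\eta|}\xi\;a\Big(\frac{\eta^2}\xi\Big)\,e^{-it\eta^2/\xi}
$$
for $\xi>0$, and $\widehat\zeta=0$ for $\xi\leq0$. Then $\widehat\zeta(t)\in C_0^\infty(\R^2)$ is even in $\eta$, and
$$
\int_\R\eta^{2j}\,\widehat\zeta(t,\xi,\eta)\,d\eta=\xi^jb(\xi)\int_0^\infty\lambda^ja(\lambda)e^{-it\lambda}\,d\lambda .
$$
It follows that $\zeta_x(t,0,0)=\int a(\lambda)e^{-it\lambda}d\lambda$. It also follows that, for $t\in\{0,T\}$, the $y$-derivatives of $\zeta$ of order at most five vanish on $y=0$. At these two times,
$$
|\zeta(t,x,y)|\leq C_N|y|^6(1+|x|+|y|)^{-N}.
$$
Consequently $\|\zeta_R(t)\|_{L^2(|y|\leq X)}\leq C_XR^{-3/2}$, while the norm of $|y|^{-2r_p}\zeta_R(t)$ in $L^{p'}$ is finite and independent of $R$. The same holds with $q$ in place of $p$. Splitting at $|y|=X$, we deduce from \eqref{hy} and \eqref{dual} that
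$$
\int_0^\infty\overline{a(\lambda)}\,\widetilde P(\lambda)\,d\lambda=0,\qquad\text{where }\ \widetilde P(\lambda)=\int_0^TP(t)e^{it\lambda}\,dt .
$$
This holds for every $a$ satisfying the six linear conditions \eqref{mom}. Hence there are polynomials $Q_0$, $Q_1$ such that
$$
\widetilde P(\lambda)=Q_0(\lambda)+Q_1(\lambda)e^{iT\lambda},\qquad\lambda>0 .
$$
By the Riemann--Lebesgue lemma, $\widetilde P$ tends to zero at infinity. Taking for $\lambda$ the even and then the odd multiples of $\pi/T$, we find $Q_0+Q_1=Q_0-Q_1=0$. The entire function $\widetilde P$ thus vanishes on a half-line, and $P=0$.
\end{proof}

\subsection{The nonlinear case}
For the equation \eqref{kp} the flux has a sign, and the constraint of Theorem~\ref{T1} becomes a uniqueness theorem.

\begin{theo}\label{T2}
Assume \eqref{H}, and let $u\in C([0,T];L^2(\R^2))$ be a solution of \eqref{kp}. If \eqref{hx} or \eqref{hy} holds for some $p,q\in[1,\infty]$, then $u\equiv0$ on $[0,T]$. In particular, $u\equiv0$ under each of the conditions \eqref{ox}, \eqref{oy},
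$$
x_+^{7/4}u(0),\ x_-^{7/4}u(T)\in L^2(\R^2),\qquad\text{or}\qquad |y|^{7/2}u(0),\ |y|^{7/2}u(T)\in L^2(\R^2).
$$
Moreover, every solution satisfies
\begin{equation}\label{low}
\sqrt T\min_{0\leq t\leq T}\|u(t)\|_{L^2}^2\leq2C_0\big(\ell^\infty_+(u(0))+\ell^\infty_-(u(T))\big).
\end{equation}
\end{theo}

\begin{rem}
Consider the KP-II solution of \cite{B} with a datum $\varphi$ in the Schwartz class. However many moment conditions $\varphi$ satisfies, \eqref{low} shows that for every $t>0$,
$$
\limsup_{x\to-\infty}\ |x|^{5/2}\sup_y|u(t,x,y)|\geq\frac{\sqrt t}{2C_0}\,\|\varphi\|_{L^2}^2 .
$$
\end{rem}

\begin{rem}
The equation is invariant under the Galilean transformations $u\mapsto u(t,x+\theta y-\theta^2t,y-2\theta t)$. In \eqref{hx} one may therefore replace $x$ by $x-\theta y$, with the same $\theta\in\R$ at both times. Together with \eqref{hy}, this shows that a solution which is supported at two times in a strip, of any direction, is zero. This extends the theorem of \cite{IM} to $L^2$ solutions, to unbounded supports, and to KP-I.
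\end{rem}

\begin{proof}[Proof of Theorem~\ref{T2}]
The flux $F=u^2/2$ belongs to $C([0,T];L^1(\R^2))$, and $P(t)=\frac12\|u(t)\|_{L^2}^2$ is continuous. By Theorem~\ref{T1}, $P\equiv0$ under \eqref{hx} or \eqref{hy}. The particular cases are $p=q=\infty$ and $p=q=2$. Finally, the left side of \eqref{quant} is at least $T\min P$, which gives \eqref{low}.
\end{proof}

\section{Solutions with the critical decay}

\subsection{The linear case}
In this section we assume that $c\in C^\infty(\R\setminus\{0\})$ and that, for some $\alpha>3/4$, some $\alpha_1\geq0$ and $0\leq j\leq3$,
\begin{equation}\label{H2}
|c^{(j)}(\xi)|\leq C|\xi|^{\alpha-j}\ \ (0<|\xi|\leq1),\qquad |c^{(j)}(\xi)|\leq C|\xi|^{\alpha_1}\ \ (|\xi|\geq1).
\end{equation}
This covers $c(\xi)=\pm|\xi|^\alpha$, as well as the even polynomials vanishing at the origin. We set
$$
\rho(x,y)=1+|x|+y^2,\qquad I=[-2,T],
$$
and $\partial^\beta$ denotes a derivative in the three variables $(t,x,y)$. The next result says that a flux which is smooth in time, and is switched on smoothly, creates no tail heavier than $\rho^{-5/2}$.

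\begin{theo}\label{T3}
Assume \eqref{H2}, and let $v=\rho^{-5/2}+\nu$ with $\nu\geq0$. There are an integer $n$ and a constant $C$, depending only on $c$ and $T$, with the following property. Let $F\in C^n(I\times\R^2)$ vanish for $t\leq-1$ and satisfy
$$
\partial^\beta F\in L^\infty(I;L^2),\qquad|\partial^\beta F|\leq v,\qquad|\beta|\leq n .
$$
Then
\begin{equation}\label{w}
w(t)=\int_{-2}^tS(t-s)F_x(s)\,ds\qquad\text{satisfies}\qquad|w(t)|\leq Cv,\quad t\in I .
\end{equation}
If $c$ is a polynomial and $l\in\N$, the same holds for $v=(1+x_+)^{-l}+\nu$, with $n$ and $C$ depending also on $l$.
\end{theo}

\begin{rem}
The parameter $\nu$ will allow us to apply the theorem to a solution before knowing that it decays. It is essential that $C$ does not depend on $\nu$.
\end{rem}

\begin{proof}
We may suppose that $3/4<\alpha<1$ in \eqref{H2}. Fix $t\in I$ and put $\tau_0=T+1$. Let $H(\tau)=W(\tau)F(t-\tau)$ for $0\leq\tau\leq t+2$, and $H(\tau)=0$ for larger $\tau$. Then $H$ vanishes for $\tau\geq t+1$, in particular for $\tau\geq\tau_0$, and
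$$
w(t)=\int_0^{\tau_0}S_0(\tau)H_x(\tau)\,d\tau .
$$
We first check that the factor $W$ is harmless.

\begin{lem}\label{LD}
If $n$ is large enough, $H$ is $C^2$ in $(\tau,x)$, and $|\partial_\tau^{j_1}\partial_x^{j_2}H|\leq Cv$ for $j_1+j_2\leq2$.
\end{lem}

\begin{proof}
For $j=0,1,2$ and $0\leq\tau\leq\tau_0$, let $K_j(\tau,x)$ be the inverse Fourier transform in $\xi$ of
$$
M_j(\tau,\xi)=(i\xi c(\xi))^j\,e^{i\tau\xi c(\xi)}\,(1+\xi^2)^{-N}.
$$
We fix $N$ so large that $M_j$ and its first three $\xi$-derivatives are $O(|\xi|^{-2})$ at infinity. By \eqref{H2}, $M_j$ is $C^1$ in $\xi$, and near the origin
$$
|\partial_\xi^2M_j|\leq C|\xi|^{\alpha-1},\qquad|\partial_\xi^3M_j|\leq C|\xi|^{\alpha-2}.
$$
Thus $K_j$ is bounded, and $2\pi x^2K_j=-\int e^{ix\xi}\partial_\xi^2M_j\,d\xi$. For $|x|\geq1$, we estimate this integral directly on $|\xi|\leq1/|x|$, and after one integration by parts on $|\xi|\geq1/|x|$. Both parts are $O(|x|^{-\alpha})$, and hence
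$$
|K_j(\tau,x)|\leq C(1+|x|)^{-5/2}.
$$
Now $H(\tau)=K_0(\tau)\star_x(1-\partial_x^2)^NF(t-\tau)$ and $\partial_\tau^jK_0=K_j$. We take $n=2N+2$. It then suffices to show that convolution in $x$ with $(1+|x|)^{-5/2}$ sends $v$ to a function bounded by $Cv$. This is clear for the constant $\nu$. For $\rho^{-5/2}$, we split
$$
\int_\R(1+|x'|)^{-5/2}\rho(x-x',y)^{-5/2}\,dx'
$$
at $|x'|=\rho(x,y)/2$. On each part, one factor is at most $C\rho(x,y)^{-5/2}$ and the other has a bounded integral.

If $c$ is a polynomial, then $M_j$ is smooth, and for $N$ large we have $|K_j|\leq C(1+|x|)^{-l-2}$. For the second choice of $v$ we conclude by the inequality $v(x-x')\leq(1+|x'|)^lv(x)$.
\end{proof}

By Lemma~\ref{LA}, $w(t)$ is the limit in $L^2$, as $\delta\to0$, of
$$
w_\delta(x,y)=-\frac1\pi\int_0^\infty\!\!\int_\R\int_0^{\tau_0}e^{-\delta z}\,(4\tau z-y'^2)_+^{-1/2}\,H_{xx}(\tau,x+z,y-y')\,d\tau\,dy'\,dz .
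$$
The integral converges absolutely, and it is enough to prove that $|w_\delta|\leq Cv$ uniformly in $\delta\in(0,1]$. We shall use the bound
\begin{equation}\label{int}
\int_0^{\tau_0}(4\tau z-y'^2)_+^{-1/2}\,d\tau=\frac{(4\tau_0z-y'^2)_+^{1/2}}{2z}\leq\sqrt{\frac{\tau_0}z}\;{\bf 1}_{\{y'^2\leq4\tau_0z\}} .
\end{equation}
Let $\vartheta(z)$ be smooth, equal to $0$ for $z\leq1$ and to $1$ for $z\geq2$. We write $w_\delta=w^0+w^1$, by inserting the factors $1-\vartheta(z)$ and $\vartheta(z)$. The term $w^0$ is estimated directly by \eqref{int} and Lemma~\ref{LD}.

In $w^1$ we replace $\tau$ by $\sigma=\tau z$, so that the singular factor no longer depends on $z$:
$$
w^1=-\frac1\pi\int_\R\int_0^\infty(4\sigma-y'^2)_+^{-1/2}\Big(\int_0^\infty\kappa(z)\,H_{xx}\Big(\frac\sigma z,x+z,y-y'\Big)dz\Big)d\sigma\,dy' .
$$
Here $\kappa(z)=\vartheta(z)e^{-\delta z}/z$ satisfies $|\kappa^{(j)}(z)|\leq Cz^{-1-j}$ for $j\leq2$, uniformly in $\delta$. Set $D=\tau\partial_\tau$. For a function $h$ evaluated at $(\sigma/z,x+z,y-y')$, we have
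$$
h_x=\frac{dh}{dz}+\frac1z\,Dh .
$$
Two integrations by parts, without boundary terms, therefore give
$$
\int_0^\infty\kappa H_{xx}\,dz=\int_0^\infty\Big[\kappa''H-\Big(\frac{\kappa'}z+\Big(\frac\kappa z\Big)'\Big)DH+\frac\kappa{z^2}\,D^2H\Big]dz .
$$
The three coefficients vanish for $z\leq1$ and are $O(z^{-3})$. By Lemma~\ref{LD}, the functions $H$, $DH$ and $D^2H$ are bounded by $Cv$, and they vanish for $\tau\geq\tau_0$. We return to the variable $\tau$, which costs one power of $z$, and apply \eqref{int}. Adding the contribution of $w^0$, we arrive at
\begin{equation}\label{K}
|w_\delta|\leq C\,\mathcal K\star v,\qquad\mathcal K(x,y)=|x|^{-1/2}(1+|x|)^{-2}\,{\bf 1}_{\{x<0,\ y^2\leq4\tau_0|x|\}} .
\end{equation}

It remains to see that $\mathcal K\star v\leq Cv$. The kernel $\mathcal K$ is integrable and supported in $\{x\leq0\}$. This settles the case of the constant $\nu$, and that of the non increasing function $(1+x_+)^{-l}$. Consider finally $\rho^{-5/2}$. The part of $\mathcal K$ in $|x|\leq1$ has compact support, and bounded translations change $\rho$ by a bounded factor. The remaining part is at most $C\rho^{-5/2}$. For two points $m_1,m_2\in\R^2$ one has $\rho(m_1+m_2)\leq4\max(\rho(m_1),\rho(m_2))$. Since $\rho^{-5/2}\in L^1(\R^2)$, it follows that $\rho^{-5/2}\star\rho^{-5/2}\leq C\rho^{-5/2}$.
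\end{proof}

\subsection{The nonlinear case}
We can now show that Theorem~\ref{T2} is optimal.

\begin{theo}\label{T4}
Assume \eqref{H2}. For every $T>0$ and $m\in\N$, there is a solution $u\in C([0,T];H^m(\R^2))$ of \eqref{kp} such that $u(t)\neq0$ for all $t$, and
$$
|u(t,x,y)|\leq C(1+|x|+y^2)^{-5/2},\qquad0\leq t\leq T .
$$
If $c$ is a polynomial, as for KP-I and KP-II, and if $l\in\N$ is given, one can require in addition that $|u(t,x,y)|\leq C(1+x_+)^{-l}$.
\end{theo}

\begin{rem}
These solutions satisfy $\rho^ru(t)\in L^p$ for every $r<r_p$. Hence none of the exponents in Theorem~\ref{T2} can be lowered, even if decay is assumed in all directions and at all times. The last assertion shows that the two sides in \eqref{hx} matter: for KP-I and KP-II, no polynomial decay on the right at both times forces $u$ to vanish. The same is true on the left, by the symmetry $(t,x)\mapsto(T-t,-x)$.
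\end{rem}

\begin{proof}[Proof of Theorem~\ref{T4}]
We do not prescribe $u(0)$. We start instead from a free wave and switch the nonlinearity on during $[-1,0]$. Let $\varphi\neq0$ be real, with $\widehat\varphi\in C_0^\infty(\{\xi\neq0\})$. Let $\chi(t)$ be smooth, equal to $0$ for $t\leq-1$ and to $1$ for $t\geq0$. For small $\varepsilon>0$ we solve on $I$
\begin{equation}\label{sw}
u(t)=\varepsilon S(t)\varphi-\int_{-2}^tS(t-s)F_x(s)\,ds,\qquad F=\chi u^2/2 .
\end{equation}
The restriction of $u$ to $[0,T]$ is then a solution of \eqref{kp}.

\medskip
{\bf Step 1.} \emph{Smoothness in space and time.} We use the standard energy method (see \cite{IN} for KP type equations), with time derivatives included in the energy. Let $n$ be given by Theorem~\ref{T3}, and let $J=\max(n,m)+5$. Denote by $\Pi_j$ the Fourier projection on $\{1/j\leq|\xi|\leq j,\ |\eta|\leq j\}$, with $j$ so large that $\Pi_j\varphi=\varphi$. The problem
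$$
\partial_tu_j=i\omega(D_x,D_y)u_j-\chi\,\Pi_j(u_j\partial_xu_j),\qquad u_j(-2)=\varepsilon S(-2)\varphi,
$$
is an ordinary differential equation for real functions in $\Pi_jL^2$. It preserves the $L^2$ norm, so it has a smooth solution on $I$. Set
$$
E(t)=\sum_{|\beta|\leq J}\|\partial^\beta u_j(t)\|_{L^2}^2 .
$$
For $t\leq-1$ we have $u_j=\varepsilon S(t)\varphi$. Since $\omega$ is bounded on the support of $\widehat\varphi$, we get $E(-2)\leq C\varepsilon^2$.

The linear part is skew-adjoint and commutes with $\partial^\beta$. Therefore
$$
\frac12\frac d{dt}\|\partial^\beta u_j\|_{L^2}^2=-\int_{\R^2}\partial^\beta(\chi u_j\partial_xu_j)\,\partial^\beta u_j .
$$
In the Leibniz expansion, the term $\chi u_j\partial_x\partial^\beta u_j$ is handled by an integration by parts in $x$. Every other term is a bounded function of $t$ times two derivatives of $u_j$, each of order at most $J$. One of these has order at most $(J+1)/2\leq J-2$, and is bounded in $L^\infty$ by $CE^{1/2}$. Thus $E'\leq CE^{3/2}$, with $C$ independent of $j$. If $\varepsilon$ is small, then $E\leq C\varepsilon^2$ on $I$.

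By the Sobolev embedding and Ascoli's theorem, a subsequence of $(u_j)$ converges in $C^{J-3}_{\rm loc}(I\times\R^2)$ to a real function $u$ such that
\begin{equation}\label{small}
\sup_{t\in I}\big(\|\partial^\beta u(t)\|_{L^2}+\|\partial^\beta u(t)\|_{L^\infty}\big)\leq C\varepsilon,\qquad|\beta|\leq J-3 .
\end{equation}
In particular $u\in C(I;H^m)$. For each $s$, the sequence $u_j\partial_xu_j(s)$ converges weakly in $L^2$ to $uu_x(s)$, with a uniform bound, and $\Pi_j$ tends strongly to the identity. Passing to the limit in the Duhamel formula for $u_j$, we obtain \eqref{sw}. Finally, $\|u(t)-\varepsilon S(t)\varphi\|_{L^2}\leq C\varepsilon^2$, so that $u(t)\neq0$ if $\varepsilon$ is small.

\medskip
{\bf Step 2.} \emph{Decay.} Let $v=\rho^{-5/2}+\nu$ with $\nu>0$. Since $u$ is bounded,
$$
\Lambda=\sup_{I\times\R^2}\frac{|u|}v<\infty .
$$
Let $Q$ be the product of $I$ with a unit square of $\R^2$. The interpolation inequalities
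$$
\|u\|_{C^j(Q)}\leq C\|u\|_{C^0(Q)}^{1-j/n}\|u\|_{C^n(Q)}^{j/n},\qquad0\leq j\leq n,
$$
and the Leibniz rule give
$$
\|F\|_{C^n(Q)}\leq C\|u\|_{C^0(Q)}\|u\|_{C^n(Q)} .
$$
On $Q$ we have $\sup v\leq C\inf v$. Using \eqref{small}, we deduce that
$$
|\partial^\beta F|\leq C\varepsilon\Lambda\,v,\qquad|\beta|\leq n .
$$
These derivatives also belong to $L^\infty(I;L^2)$, by \eqref{small}. The function $S(t)\varphi$ is bounded in the Schwartz class for $t\in I$. Theorem~\ref{T3} and \eqref{sw} now yield
$$
\Lambda\leq C\varepsilon+C\varepsilon\Lambda,
$$
where $C$ depends neither on $\nu$ nor on $\varepsilon$. We choose $\varepsilon$ with $C\varepsilon\leq1/2$. Then $\Lambda\leq2C\varepsilon$, and letting $\nu\to0$ we get $|u|\leq2C\varepsilon\rho^{-5/2}$.

If $c$ is a polynomial, we take at the start the larger of the two integers $n$ given by Theorem~\ref{T3}, and repeat Step~2 with $v=(1+x_+)^{-l}+\nu$.
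\end{proof}

\section{Extensions}

For transverse decay in $L^2$, the assumption \eqref{H} can be replaced by $\xi c(\xi)\to0$ as $\xi\to0$. This allows $c(\xi)=\pm|\xi|^\alpha$ for every $\alpha>-1$. Indeed, \eqref{H} was otherwise used only in \eqref{comp}. We avoid this comparison by writing
$$
\langle u(T),Z_R(T)\rangle=\langle W(-T)u(T),\zeta_R(T)\rangle,
$$
and by noting that $W(-T)$ preserves the condition $|y|^{7/2}u(T)\in L^2$.

\medskip
Theorem~\ref{T1} applies to any integrable flux. The uniqueness statement of Theorem~\ref{T2} therefore holds for a nonlinearity $f(u)_x$ with $f(0)=0$ and $f>0$ elsewhere, provided that $f(u)\in L^1([0,T]\times\R^2)$. This includes $u^pu_x$ with $p$ odd.

\medskip
Consider next the KP-BBM equation
$$
(u_t+u_x+uu_x-u_{xxt})_x+u_{yy}=0 .
$$
In the frame moving with speed one, its Duhamel formula is \eqref{duh} with
$$
\omega=-\frac{\eta^2}\xi+\frac{\xi^3+\xi\eta^2}{1+\xi^2},\qquad F=\frac12(1-\partial_x^2)^{-1}u^2 .
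$$
This flux is integrable, and $P(t)=\frac12\|u(t)\|_{L^2}^2$. The second term of $\omega$ is bounded by $\xi^2+|\xi|\eta^2$, and our test waves have compact support in $\eta$. Hence the left side of \eqref{comp} is $O(R^{-1/4})$. The rest of the proof is unchanged, and Theorem~\ref{T2} holds for this equation.

\medskip
In three dimensions, let $y\in\R^2$, replace $u_{yy}$ by $\Delta_yu$, and assume \eqref{H} with $\alpha>1$. Then an $L^2$ solution is zero if
$$
x_+^2u(0),\ x_-^2u(T)\in L^2(\R^3),\qquad\text{or}\qquad|y|^4u(0),\ |y|^4u(T)\in L^2(\R^3).
$$
The changes in the proof are the following. In \eqref{comp} the power of $R$ becomes $2-\gamma$, and we take $2<\gamma<\min(1+\alpha,5/2)$; both test waves satisfy $|\xi|^\gamma\widehat g\in L^2$. In Case~1 we keep \eqref{zeta}, with $\eta^2=|\eta|^2$ and a radial $\phi$ of integral $(2\pi)^2$. The property \eqref{supp} persists, because it holds for each $\eta$ separately. The norm of $\zeta_R$ in $L^2(|x|\leq X)$ is $O(R^{-1/4})$, and that of $x^{-2}\zeta_R$ in $L^2$ is finite and independent of $R$. In Case~2 the factor $|\eta|/\xi$ is replaced by a constant multiple of $1/\xi$. The test wave is radial in $y$ and is still $O(|y|^6)$ at the two times, and the norm of $|y|^{-4}\zeta_R$ in $L^2$ is finite and independent of $R$.

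\medskip
The method has limits. For a flux without sign, such as $u^3$, it gives only $\int u^3(t)\,dxdy=0$. For two solutions of \eqref{kp} whose difference satisfies \eqref{hx} or \eqref{hy}, it gives $\|u_1(t)\|_{L^2}=\|u_2(t)\|_{L^2}$ on $[0,T]$, but not $u_1=u_2$. We also make no claim of optimality for the extensions of this section.

\begin{thebibliography}{99}

\bibitem{AV} M.~J. Ablowitz, J. Villarroel, \emph{On the Kadomtsev--Petviashvili equation and associated constraints}, Stud. Appl. Math. 85 (1991), 195--213.

\bibitem{BL} J.~L. Bona, Y.~A. Li, \emph{Decay and analyticity of solitary waves}, J. Math. Pures Appl. 76 (1997), 377--430.

\bibitem{dBS} A. de Bouard, J.-C. Saut, \emph{Symmetries and decay of the generalized Kadomtsev--Petviashvili solitary waves}, SIAM J. Math. Anal. 28 (1997), 1064--1085.

\bibitem{B} J. Bourgain, \emph{On the Cauchy problem for the Kadomtsev--Petviashvili equation}, Geom. Funct. Anal. 3 (1993), 315--341.

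\bibitem{CFL} L. Cossetti, L. Fanelli, F. Linares, \emph{Uniqueness results for Zakharov--Kuznetsov equation}, Comm. Partial Differential Equations 44 (2019), 504--544.

\bibitem{EKPV} L. Escauriaza, C.~E. Kenig, G. Ponce, L. Vega, \emph{On uniqueness properties of solutions of the $k$-generalized KdV equations}, J. Funct. Anal. 244 (2007), 504--535.

\bibitem{FS} A.~S. Fokas, L.-Y. Sung, \emph{The Cauchy problem for the Kadomtsev--Petviashvili-I equation without the zero mass constraint}, Math. Proc. Cambridge Philos. Soc. 125 (1999), 113--138.

\bibitem{FLP} G. Fonseca, F. Linares, G. Ponce, \emph{The IVP for the Benjamin--Ono equation in weighted Sobolev spaces II}, J. Funct. Anal. 262 (2012), 2031--2049.

\bibitem{FP} G. Fonseca, G. Ponce, \emph{The IVP for the Benjamin--Ono equation in weighted Sobolev spaces}, J. Funct. Anal. 260 (2011), 436--459.

\bibitem{G} P. Gravejat, \emph{Asymptotics of the solitary waves for the generalised Kadomtsev--Petviashvili equations}, Discrete Contin. Dyn. Syst. 21 (2008), 835--882.

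\bibitem{HMPZ} A. Himonas, G. Misio{\l}ek, G. Ponce, Y. Zhou, \emph{Persistence properties and unique continuation of solutions of the Camassa--Holm equation}, Comm. Math. Phys. 271 (2007), 511--522.

\bibitem{I} R.~J. I\'orio, \emph{Unique continuation principles for the Benjamin--Ono equation}, Differential Integral Equations 16 (2003), 1281--1291.

\bibitem{IN} R.~J. I\'orio, W.~V.~L. Nunes, \emph{On equations of KP-type}, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998), 725--743.

\bibitem{ILP} P. Isaza, F. Linares, G. Ponce, \emph{On decay properties of solutions of the $k$-generalized KdV equation}, Comm. Math. Phys. 324 (2013), 129--146.

\bibitem{IM} P. Isaza, J. Mej\'{\i}a, \emph{On the support of solutions to the Kadomtsev--Petviashvili (KP-II) equation}, Commun. Pure Appl. Anal. 10 (2011), 1239--1255.

\bibitem{KP} B.~B. Kadomtsev, V.~I. Petviashvili, \emph{On the stability of solitary waves in weakly dispersing media}, Soviet Phys. Dokl. 15 (1970), 539--541.

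\bibitem{KSM} C. Klein, C. Sparber, P. Markowich, \emph{Numerical study of oscillatory regimes in the Kadomtsev--Petviashvili equation}, J. Nonlinear Sci. 17 (2007), 429--470.

\bibitem{MST} L. Molinet, J.-C. Saut, N. Tzvetkov, \emph{Remarks on the mass constraint for KP-type equations}, SIAM J. Math. Anal. 39 (2007), 627--641.

\bibitem{Pan} M. Panthee, \emph{Unique continuation property for the Kadomtsev--Petviashvili (KP-II) equation}, Electron. J. Differential Equations 2005, No. 59.

\bibitem{Paz} A. Pazarci, \emph{The zero mode constraint in the Dirac--Bergmann analysis of Kadomtsev--Petviashvili type equations}, arXiv:2611.34628.

\bibitem{R} O. Ria\~no, \emph{On persistence properties in weighted spaces for solutions of the fractional Korteweg--de Vries equation}, arXiv:2011.05687.

\end{thebibliography}

\end{document}
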